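\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{lem}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exm}[thrm]{Example}
\newtheorem{rem}[thrm]{Remark}

\newcommand{\m}{^{-1}}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\epsilon}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbN}{\mathbb N}
\newcommand{\cG}{\mathcal G}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}

\begin{document}

\begin{center}
{\bf\Large Partial cohomology of groups and arbitrary inverse semigroups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the cohomology of every inverse monoid is the partial cohomology of a group, with the same coefficients. For inverse semigroups without identity this remains true in all degrees except $1$, where it can fail. We also determine the structure of the components of the partial Schur multiplier for all groups and all fields.
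\end{abstract}

\section*{Introduction}

A cohomology theory $H^n(G,A)$ based on R.~Exel's partial group actions~\cite{E1} was introduced by M.~Dokuchaev and M.~Khrypchenko in~\cite{DK}. They compared it with two older objects: H.~Lausch's cohomology $H^n_S(A)$ of an inverse semigroup $S$ (see~\cite{Lausch,Log}) and the partial Schur multiplier of~\cite{DN}. The purpose of this paper is to complete both comparisons.

By~\cite[Theorem 4.11 and Corollary 5.5]{DK}, if $S$ is a \emph{max-generated $F$-inverse monoid}, then every $S$-module $A$ is a partial module over a group $G$ in such a way that
\begin{equation}\label{eq-main}
H^n_S(A)\cong H^n(G,A),\qquad n\ge 0.
\end{equation}
Here $G$ is the maximum group image $S/\sigma$. The hypothesis on $S$ is restrictive: a monoid with zero, for instance, is $F$-inverse only if it is a semilattice. The connection was extended to $E$-unitary inverse semigroups in~\cite[Theorem 3.16]{DK3}, but there $H^n_S(A)$ is replaced by another theory, built on order-preserving cochains (see also~\cite{DKM}).

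Our main result, Theorem~\ref{thrm-main}, is that~\eqref{eq-main} holds for \emph{every} inverse monoid $S$. The group $G$ depends only on $S$, and the isomorphisms are natural in $A$. In particular, every inverse monoid has a max-generated $F$-inverse cover with the same cohomology. The statement is an analogue of the theorem of D.~Kan and W.~Thurston~\cite{KT}. From their paper and from that of G.~Baumslag, E.~Dyer and A.~Heller~\cite{BDH} we borrow the idea of killing homology by amalgamation. The new point is that the amalgamations can be carried out inside an $F$-inverse cover, for all idempotents at once.

We then examine how far the result can be pushed. The group $S/\sigma$, acting in the natural way, works exactly when $S$ is $F$-inverse, and no finite group works for any other $S$ (Corollary~\ref{cor-F-inverse}). This contrasts with the existence of finite $F$-inverse covers of finite inverse monoids, proved by K.~Auinger, J.~Bitterlich and M.~Otto~\cite{ABO}. Nevertheless, for finite $S$ one can take $G$ of type $F_\infty$ (Theorem~\ref{thrm-finite}). Moreover, a single finitely presented group serves all countable inverse monoids with zero (Theorem~\ref{thrm-universal}). If $S$ has no identity, then~\eqref{eq-main} can be achieved for all $n\ne1$ (Theorem~\ref{thrm-semigroup}), and the exception is unavoidable (Example~\ref{exm-degree-one}).

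As for the partial Schur multiplier over a field $K$, each of its components is a union of groups $H^2(G,A)$ by~\cite[Theorem 2.14]{DK}. M.~Dokuchaev and N.~Sambonet~\cite{DS} showed that one such group suffices. For algebraically closed $K$ each component is a quotient of a direct power of $K^*$ by~\cite[Theorem 5.9]{DNP}, and it was conjectured to be itself a direct power of $K^*$. This was proved for finite groups in~\cite{DS}. Theorem~\ref{thrm-Schur} describes the components for arbitrary $G$ and $K$, and confirms the conjecture for all groups.

Section~\ref{sec-notions} fixes the terminology. Section~\ref{sec-Schur}, which is not used later, treats the partial Schur multiplier. In Section~\ref{sec-resolution} we find a necessary and sufficient condition on a partial homomorphism $G\to S$ for~\eqref{eq-main} to hold, and in Section~\ref{sec-main} we show that the condition can always be met. The size of $G$ is the subject of Section~\ref{sec-size}, and semigroups without identity are that of Section~\ref{sec-semigroups}.

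\section{The notions}\label{sec-notions}

Let $S$ be an inverse semigroup with semilattice of idempotents $E$, natural partial order $\le$ and minimum group congruence $\sigma$ (see~\cite{Lawson}). It is \emph{$F$-inverse} if every $\sigma$-class has a maximum, and \emph{max-generated} if, in addition, these maxima generate $S$. For $e\in E$ we put
\[
X_e=\{s\in S\mid ss\m=e\},\qquad H_e=\{s\in X_e\mid s\m s=e\}.
\]
Thus $H_e$ is the maximal subgroup at $e$. Comparable elements of $X_e$ are equal, and for $s\in X_e$ and $t,u\in S$ one has
\begin{equation}\label{eq-prefix}
st\in X_e\Leftrightarrow s\m s\le tt\m,\qquad\qquad stu\in X_e\Rightarrow st\in X_e.
\end{equation}

An \emph{$S$-module} is always understood in the sense of Lausch, that is, as a strict inverse $S$-module of~\cite{DK}. It is a commutative inverse semigroup $A$ with an isomorphism $\alpha:E\to E(A)$ and a homomorphism $\lambda:S\to\operatorname{End}A$ such that $\lambda_e(a)=\alpha(e)a$ and $\lambda_s(\alpha(e))=\alpha(ses\m)$. We write $A_e$ for the group component of $A$ with identity $\alpha(e)$. The $S$-modules form an abelian category with enough projectives and injectives, in which exactness is checked componentwise~\cite{Lausch,Log}. By definition $H^n_S(A)=\Ext^n_S(\bbZ_S,A)$, where all components of $\bbZ_S$ are $\bbZ$ and every $\lambda_s$ sends $1$ to $1$.

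Let $V$ be a set in which each $v$ has a degree $f_v\in E$. The $e$-component of the \emph{free} module $F(V)$ is the free abelian group on the pairs $(s,v)$ with $s\in X_e$ and $s\m s\le f_v$, and $\lambda_t(s,v)=(ts,v)$. Evaluation at the elements $(f_v,v)$ gives $\Hom_S(F(V),A)\cong\prod_vA_{f_v}$, so $F(V)$ is projective.

\begin{defn}
A \emph{partial homomorphism} of a group $G$ to an inverse monoid $S$ is a map $\G:G\to S$ such that $\G(1)=1$, $\G(x\m)=\G(x)\m$ and $\G(x)\G(y)\le\G(xy)$ for all $x,y\in G$.
\end{defn}

This is equivalent to Exel's definition (see~\cite{KL}). With $\e_x=\G(x)\G(x)\m$ one has
\begin{equation}\label{eq-partial-hom}
\G(x)\G(y)=\e_x\G(xy)=\G(xy)\e_{y\m}.
\end{equation}
We write $\e_{(x_1,\dots,x_n)}=\e_{x_1}\e_{x_1x_2}\cdots\e_{x_1\cdots x_n}$. It equals $tt\m$ for $t=\G(x_1)\cdots\G(x_n)$, and it is $1$ for $n=0$.

Recall from~\cite{DK} that a \emph{partial $G$-module} is a commutative monoid $A$ with a partial action $\theta_x:1_{x\m}A\to1_xA$ of $G$, where the $1_x$ are idempotents. The group $C^n(G,A)$ consists of the functions $\varphi$ on $G^n$ such that $\varphi(x_1,\dots,x_n)$ is a unit of the ideal $1_{x_1}1_{x_1x_2}\cdots1_{x_1\cdots x_n}A$. The groups $H^n(G,A)$ are the cohomology groups of the coboundary
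\begin{align*}
(\delta\varphi)(x_1,\dots,x_{n+1})={}&\theta_{x_1}(1_{x_1\m}\varphi(x_2,\dots,x_{n+1}))\\
&\cdot\prod_{i=1}^n\varphi(x_1,\dots,x_ix_{i+1},\dots,x_{n+1})^{(-1)^i}\cdot\varphi(x_1,\dots,x_n)^{(-1)^{n+1}}.
\end{align*}
By~\cite[Section 3]{DK}, a partial homomorphism $\G:G\to S$ turns every $S$-module $A$ into a partial $G$-module, with
\begin{equation}\label{eq-induced}
1_x=\alpha(\e_x),\qquad\theta_x(1_{x\m}a)=\lambda_{\G(x)}(a).
\end{equation}
If $\G$ is surjective, the $1_x$ exhaust $E(A)$, so this partial module is inverse in the terminology of~\cite{DK}.

A group $N$ is \emph{acyclic} if $H_n(N,\bbZ)=0$ for all $n>0$.

\section{The components of the partial Schur multiplier}\label{sec-Schur}

Let $G$ be a group and $K$ a field. The partial Schur multiplier of $G$ is the disjoint union of abelian groups $pM_D(G)$, where $D\subseteq G^2$ runs over the domains of the factor sets of partial projective representations~\cite{DN}. We fix such a $D$, which we may assume non-empty.

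We shall use the following facts from~\cite[Section 2]{DK}. Let $A$ be a partial $G$-module with zero and with a $K$-cancellative scalar multiplication respected by the $\theta_x$. It is \emph{adjusted} if it is generated by the elements $k1_x$, where $k\in K$ and $x\in G$. Say that $A$ \emph{has domain} $D$ if $D=\{(x,y)\mid1_x1_{xy}\ne0\}$. A \emph{twisting} related to such an $A$ is a function $w:D\to K^*$, extended by zero to $G^2$, such that $w(x,1)=w(1,x)=1$ on $D$ and
\begin{equation}\label{eq-twisting}
w(x,y)w(xy,z)=w(y,z)w(x,yz)\quad\text{whenever }1_x1_{xy}1_{xyz}\ne0.
\end{equation}
The classes of these twistings form a subgroup $R(G,A)\cong H^2(G,A)$ of $pM_D(G)$. By~\cite[Theorem 2.14]{DK}, the group $pM_D(G)$ is the union of the $R(G,A)$ over all adjusted $A$ with domain $D$.

Take one such $A$. For a finite set $\tau\subseteq G$ and $g\in\tau$ put $1_{\tau,g}=\prod_{h\in\tau}1_{g\m h}$. If also $g'\in\tau$, then $\theta_{g'{}\m g}$ sends $1_{\tau,g}$ to $1_{\tau,g'}$, so the condition $1_{\tau,g}\ne0$ does not depend on $g$. The sets $\tau$ with $1\le|\tau|\le3$ satisfying it form a simplicial complex $\Delta$ on the vertex set $G$, invariant under left translations. Since $\{g,gx,gxy\}\in\Delta$ if and only if $(x,y)\in D$, the complex $\Delta$ depends only on $D$. It is a geometric form of the action of $S_3$ on $G^2$ used in~\cite{DN,DS}.

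Let $O_\bullet$ be the ordered chain complex of $\Delta$. Thus $O_n$ is the free abelian group on the tuples $(g_0,\dots,g_n)$, repetitions allowed, whose entries form a simplex. It is a free $\bbZ G$-module with basis formed by the tuples $(1,x_1,x_1x_2,\dots,x_1\cdots x_n)$ lying in it. Let $C_\bullet$ be the complex of $G$-coinvariants of $O_\bullet$. The next lemma is a form of~\cite[Theorem 6.1]{DS}.

\begin{lem}\label{lem-single}
$pM_D(G)\cong H^2(\Hom(C_\bullet,K^*))$.
\end{lem}
\begin{proof}
Let $A_\Delta=\{(k,\tau)\mid k\in K^*,\ 1\in\tau\in\Delta\}\cup\{0\}$. Define $(k,\tau)(k',\tau')$ to be $(kk',\tau\cup\tau')$ if $\tau\cup\tau'\in\Delta$, and $0$ otherwise. Put $1_x=(1,\{1,x\})$ if $\{1,x\}\in\Delta$, and $1_x=0$ otherwise. With $\theta_x(k,\tau)=(k,x\tau)$ for $x\m\in\tau$, this is an adjusted partial $G$-module with domain $D$.

For $A_\Delta$ the identity~\eqref{eq-twisting} is required exactly when $\{1,x,xy,xyz\}\in\Delta$. In that case it is also required for every adjusted $A$ with domain $D$. Hence $R(G,A)\subseteq R(G,A_\Delta)$ for all such $A$, and $pM_D(G)\cong H^2(G,A_\Delta)$. Finally, the group of units of $1_{x_1}\cdots1_{x_1\cdots x_n}A_\Delta$ is $K^*$ if $\{1,x_1,\dots,x_1\cdots x_n\}\in\Delta$, and is trivial otherwise. This identifies $C^\bullet(G,A_\Delta)$ with $\Hom(C_\bullet,K^*)$.
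\end{proof}

\begin{lem}\label{lem-free-abelian}
The group $H_2(C_\bullet)$ is free abelian.
\end{lem}
\begin{proof}
The complex $O_\bullet$ consists of free $\bbZ G$-modules, and its natural map to the oriented chain complex of $\Delta$ is an equivariant quasi-isomorphism. So $H_*(C_\bullet)$ is the equivariant homology of $\Delta$, and by~\cite[VII.7]{Brown} there is a spectral sequence
\[
E^1_{pq}=\bigoplus_\tau H_q(G_\tau,\bbZ_\tau)\ \Rightarrow\ H_{p+q}(C_\bullet).
\]
Here $\tau$ runs over representatives of the orbits of $p$-simplices, $G_\tau$ is the stabilizer of $\tau$, and $\bbZ_\tau$ is the orientation module.

The group $G_\tau$ acts freely on the $p+1$ vertices of $\tau$, so its order divides $p+1$. Hence $E^1_{02}=0$. A non-trivial edge stabilizer has order $2$ and acts on $\bbZ_\tau$ by sign, and the first homology of this module is zero. Hence $E^1_{11}=0$. The stabilizer of a triangle has odd order, so it acts trivially on $\bbZ_\tau$, and $E^1_{20}$ is free abelian. No non-zero differential ends at the position $(2,0)$, because $\dim\Delta\le2$. Therefore $H_2(C_\bullet)\cong E^\infty_{20}$ is a subgroup of the free abelian group $E^1_{20}$.
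\end{proof}

Denote by $r_D$ the rank of $H_2(C_\bullet)$. Let $G_D$ be the abelian group generated by symbols $[x]$ with $(x,1)\in D$, subject to the relations $[x]+[y]=[xy]$ for $(x,y)\in D$. By construction $G_D=H_1(C_\bullet)$.

\begin{thrm}\label{thrm-Schur}
For every group $G$, every field $K$ and every domain $D$,
\[
pM_D(G)\cong(K^*)^{r_D}\times\Ext^1_\bbZ(G_D,K^*).
\]
In particular, if $K$ is algebraically closed, then every component of the partial Schur multiplier of $G$ is a direct power of $K^*$.
\end{thrm}
\begin{proof}
Apply the universal coefficient theorem to the complex $C_\bullet$ of free abelian groups, and use Lemmas~\ref{lem-single} and~\ref{lem-free-abelian}. If $K$ is algebraically closed, then $K^*$ is divisible and the second factor is trivial.
\end{proof}

\section{Partial homomorphisms and free resolutions}\label{sec-resolution}

Throughout this section $S$ is an inverse monoid and $\G:G\to S$ is a partial homomorphism. For $e\in E$ the set
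\[
N_e=N_e(\G)=\{x\in G\mid e\le\G(x)\}=\{x\in G\mid e\G(x)=e\}
\]
is a subgroup of $G$. Clearly $N_e\subseteq N_f$ for $f\le e$.

\begin{defn}\label{defn-acyclic}
We call $\G$ \emph{acyclic} if
\begin{enumerate}[(a)]
\item for every $s\in S$ there is $x\in G$ with $s\le\G(x)$;
\item the group $N_e$ is acyclic for every $e\in E$.
\end{enumerate}
\end{defn}

Given $e\in E$, let $\cG_e$ have $X_e$ as its set of objects, and an arrow $(s,x):s\to s\G(x)$ whenever $s$ and $s\G(x)$ lie in $X_e$.

\begin{lem}\label{lem-groupoid}
The rule $(s,x)(s\G(x),y)=(s,xy)$ makes $\cG_e$ a groupoid, whose vertex group at $s$ is $N_{s\m s}$. All the $\cG_e$ are connected if and only if condition {\rm(a)} holds.
\end{lem}
\begin{proof}
Suppose that $u=s\G(x)\G(y)$ lies in $X_e$, and put $v=s\G(xy)$. Then $u\le v$, so $e=uu\m\le vv\m\le e$. Hence $v\in X_e$ and $v=u$, and the composition is well defined. The identities are the arrows $(s,1)$. The inverse of $(s,x)$ is $(s\G(x),x\m)$, since $s\e_x=s$ by~\eqref{eq-prefix}. Next, $s\G(x)=s$ is equivalent to $s\m s\le\G(x)$. Finally, there is an arrow from $e$ to $s\in X_e$ if and only if $s=ss\m\G(x)$ for some $x$, that is, $s\le\G(x)$.
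\end{proof}

Following~\cite[Section 4]{DK}, let $R_n$ be the free $S$-module on $G^n$, where $(x_1,\dots,x_n)$ has degree $\e_{(x_1,\dots,x_n)}$. By~\eqref{eq-prefix}, the basis elements $(s;x_1,\dots,x_n)$ of $(R_n)_e$ are exactly the strings of $n$ composable arrows of $\cG_e$ that start at $s$ and have labels $x_1,\dots,x_n$. So $(R_\bullet)_e$ is the chain complex of the nerve of $\cG_e$, with differential
\begin{align*}
\partial_n(s;x_1,\dots,x_n)={}&(s\G(x_1);x_2,\dots,x_n)+\sum_{i=1}^{n-1}(-1)^i(s;x_1,\dots,x_ix_{i+1},\dots,x_n)\\
&+(-1)^n(s;x_1,\dots,x_{n-1}).
\end{align*}
The faces and degeneracies commute with all $\lambda_t$, so $R_\bullet$ is a simplicial $S$-module. Let $\partial_0:R_0\to\bbZ_S$ send each basis element to $1$.

A cochain $\varphi\in C^n(G,A)$ is a function with $\varphi(x_1,\dots,x_n)\in A_{\e_{(x_1,\dots,x_n)}}$. It corresponds to the morphism $(s;x_1,\dots,x_n)\mapsto\lambda_s(\varphi(x_1,\dots,x_n))$ from $R_n$ to $A$. Comparing $\partial$ with $\delta$ by means of~\eqref{eq-induced}, we obtain, as in~\cite[Lemmas 4.3 and 4.5]{DK}, a natural isomorphism of complexes
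\begin{equation}\label{eq-cochains}
C^\bullet(G,A)\cong\Hom_S(R_\bullet,A).
\end{equation}

\begin{thrm}\label{thrm-criterion}
The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $\G$ is acyclic;
\item $R_\bullet\to\bbZ_S$ is a free resolution;
\item for every $n\ge0$ the functors $A\mapsto H^n_S(A)$ and $A\mapsto H^n(G,A)$ on the category of $S$-modules are isomorphic.
\end{enumerate}
\end{thrm}
\begin{proof}
The homology of the nerve of a groupoid is the direct sum, over its connected components, of the homology of a vertex group. So (i) and (ii) are equivalent by Lemma~\ref{lem-groupoid}. By~\eqref{eq-cochains}, (ii) implies (iii).

Assume (iii). For injective $A$ and $n>0$ we get $\Hom_S(H_n(R_\bullet),A)\cong H^n(G,A)\cong H^n_S(A)=0$. Since $H_n(R_\bullet)$ embeds into an injective module, it is zero. For $n=0$ the two functors are represented by $\bbZ_S$ and $H_0(R_\bullet)$, so these modules are isomorphic. Hence each $\cG_e$ is connected, and (ii) follows.
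\end{proof}

\begin{cor}\label{cor-F-inverse}
An acyclic partial homomorphism $\G:S/\sigma\to S$ with $\G(x)\in x$ for all $x$ exists if and only if $S$ is $F$-inverse. If $S$ admits an acyclic partial homomorphism from a finite group $G$, then $S$ is $F$-inverse and $G\cong S/\sigma$.
\end{cor}
\begin{proof}
If $S$ is $F$-inverse, then $x\mapsto\max x$ is a partial homomorphism satisfying (a), and all its groups $N_e$ are trivial.

Now let $\G:G\to S$ be acyclic. Its composite with $S\to S/\sigma$ is a homomorphism $\kappa$. It is surjective by (a), and its kernel is $\bigcup_eN_e$. If $\kappa$ is injective, then (a) shows that each $\G(x)$ is the maximum of its $\sigma$-class, so $S$ is $F$-inverse. This applies when $\kappa$ is the identity of $S/\sigma$. It also applies when $G$ is finite, because a finite acyclic group is trivial~\cite{Swan}.
\end{proof}

\section{Cohomology of an arbitrary inverse monoid}\label{sec-main}

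Let $S$ be an inverse monoid. Our starting point is the well-known cover of $S$ through a free group (see~\cite{MR,Lawson}). Let $G_0$ be free on symbols $a_s$, where $s\in S\setminus\{1\}$. The value of a word is obtained by substituting $s^{\pm1}$ for $a_s^{\pm1}$, and $\G_0(x)$ is the value of the reduced word of $x$. Cancelling a pair of letters removes an idempotent factor, so it cannot decrease the value. Hence $\G_0:G_0\to S$ is a partial homomorphism, and it is surjective.

The next lemma is our tool for enlarging the group.

\begin{lem}\label{lem-amalgam}
Let $\G:G\to S$ be a partial homomorphism and $e\in E$. Let $L$ be a common subgroup of $G$ and of a group $C$, and let $\rho:C\to H_e$ be a homomorphism with $\rho(l)=e\G(l)$ for all $l\in L$. Then $\G$ extends to a partial homomorphism $\G':G*_LC\to S$ such that
\begin{equation}\label{eq-value}
\G'(g_0c_1g_1\cdots c_kg_k)=\G(g_0)\rho(c_1)\G(g_1)\cdots\rho(c_k)\G(g_k)
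\end{equation}
whenever $g_i\in G$, $c_i\in C\setminus L$ and $g_1,\dots,g_{k-1}\notin L$. Moreover, $e\G'(c)=\rho(c)$ for all $c\in C$.
\end{lem}
\begin{proof}
By a \emph{word} we mean any sequence $(g_0,c_1,g_1,\dots,c_k,g_k)$ with $k\ge0$, $g_i\in G$ and $c_i\in C$. Its \emph{value} is the right-hand side of~\eqref{eq-value}. It is \emph{reduced} if no $c_i$ and none of $g_1,\dots,g_{k-1}$ lies in $L$.

Let $l\in L$. Inverting $\rho(l\m)=e\G(l\m)$ gives $\rho(l)=\G(l)e$. Since $\rho(l)\in H_e$, it follows that $e\le\e_l$ and $e\le\e_{l\m}$. So~\eqref{eq-partial-hom} yields $\G(g)\rho(l)=\G(gl)e$ and $\rho(l)\G(g)=e\G(lg)$ for $g\in G$. Consequently, for $c\in C$,
\begin{equation}\label{eq-moves}
\G(gl)\rho(c)=\G(g)\rho(lc),\qquad\rho(c)\G(lg)=\rho(cl)\G(g).
\end{equation}
By the normal form theorem for amalgams~\cite[I.1]{Serre}, two reduced words representing the same element are obtained from each other by moving elements of $L$ between adjacent entries. By~\eqref{eq-moves} they have the same value. Thus~\eqref{eq-value} defines a map $\G'$, which extends $\G$ and respects inverses.

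A word that is not reduced can be shortened without decreasing its value. Indeed, if $c_i\in L$, then $\rho(c_i)\le\G(c_i)$, so
\[
\G(g_{i-1})\rho(c_i)\G(g_i)\le\G(g_{i-1}c_ig_i).
\]
If $g_i\in L$ with $0<i<k$, then $\rho(c_i)\G(g_i)\rho(c_{i+1})=\rho(c_ig_ic_{i+1})$. Therefore $\G'(x)$ is the greatest value of a word representing $x$.

Now concatenate reduced words for $x$ and $y$, multiplying the two adjacent entries from $G$. The result is a word for $xy$ whose value is at least $\G'(x)\G'(y)$. Hence $\G'(x)\G'(y)\le\G'(xy)$. The last assertion holds by~\eqref{eq-value} for $c\notin L$, and by hypothesis for $c\in L$.
\end{proof}

We write $x^u=u\m xu$. A group $N$ is \emph{mitotic} if for every finitely generated subgroup $L\le N$ there are $u,v\in N$ with
\begin{equation}\label{eq-mitosis}
[x,y^u]=1,\qquad x^v=xx^u
\end{equation}
for all $x,y\in L$. Mitotic groups are acyclic by~\cite[Theorem 4.2]{BDH}.

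For any group $L$, let $m(L)$ be the quotient of $L*\langle u,v\rangle$ by the relations~\eqref{eq-mitosis}, where $\langle u,v\rangle$ is free of rank $2$. It suffices to impose them for $x,y$ in a generating set of $L$. The group $L$ embeds into $m(L)$. To see this, map $m(L)$ to the HNN extension of $L\times L$ with two stable letters given by $(x,1)^u=(1,x)$ and $(x,1)^v=(x,x)$.

\begin{thrm}\label{thrm-main}
For every inverse monoid $S$ there are a group $G$ with $|G|\le\max(|S|,\aleph_0)$ and a surjective acyclic partial homomorphism $\G:G\to S$. Consequently, every $S$-module $A$ is an inverse partial $G$-module, and
\[
H^n_S(A)\cong H^n(G,A)\quad\text{for all }n\ge0,
\]
naturally in $A$.
\end{thrm}
\begin{proof}
We construct groups $G_0\le G_1\le\dots$ and partial homomorphisms $\G_k:G_k\to S$ extending one another, starting from the free group above.

Given $\G_k$, well-order the set of pairs $(e,L)$, where $e\in E$ and $L$ is a non-trivial finitely generated subgroup of $N_e(\G_k)$. Go through these pairs by transfinite recursion, taking unions at limit ordinals. At the pair $(e,L)$, amalgamate the current group with a new copy of $C=m(L)$ over $L$. Extend the partial homomorphism by Lemma~\ref{lem-amalgam}, with $\rho$ the constant map to $e$. The lemma applies because $e\G_k(l)=e$ for $l\in L$. Denote the outcome by $\G_{k+1}:G_{k+1}\to S$. By the last assertion of the lemma, the copy of $m(L)$ attached at $(e,L)$ lies in $N_e(\G_{k+1})$.

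Let $\G:G\to S$ be the union of the $\G_k$. It is surjective, since $\G_0$ is, and the bound on $|G|$ is preserved at every stage. A non-trivial finitely generated subgroup $L$ of $N_e(\G)$ lies in some $N_e(\G_k)$. Then $N_e(\G_{k+1})$ contains elements $u,v$ satisfying~\eqref{eq-mitosis}. So $N_e(\G)$ is mitotic, and hence acyclic. It remains to apply Theorem~\ref{thrm-criterion}.
\end{proof}

\begin{rem}\label{rem-identity}
If $S\setminus\{1\}$ is a subsemigroup, then the map $\G$ constructed above satisfies $\G(x)\ne1$ for all $x\ne1$.
\end{rem}
\noindent Indeed, $\G_0$ has this property. As long as it holds, $N_1$ is trivial, so only idempotents $e\ne1$ are used, and~\eqref{eq-value} shows that the property persists.

\begin{cor}\label{cor-cover}
For every inverse monoid $S$ there are a max-generated $F$-inverse monoid $T$ and an idempotent-separating epimorphism $T\to S$ such that $H^n_S(A)\cong H^n_T(A)$ for all $S$-modules $A$ and all $n\ge0$.
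\end{cor}
\begin{proof}
With $\G$ as in Theorem~\ref{thrm-main}, let $T=\{(s,x)\in S\times G\mid s\le\G(x)\}$. This is an inverse monoid with idempotents $(e,1)$, and the first projection maps it onto $S$. Its $\sigma$-classes are the fibres of the second projection, and their maxima are the elements $(\G(x),x)$. These generate $T$, because $(s,x)=(ss\m,1)(\G(x),x)$ and every idempotent of $S$ has the form $\e_y$. The partial homomorphism $x\mapsto(\G(x),x)$ is acyclic and induces the same partial $G$-module structure on $A$ as $\G$ does. So both cohomology groups are isomorphic to $H^n(G,A)$.
\end{proof}

\section{The size of the group}\label{sec-size}

A group is of \emph{type $F_\infty$} if it has a classifying space with finitely many cells in each dimension. In particular, it is finitely presented. The property is preserved by finite direct products and by passing to subgroups and overgroups of finite index. A group acting on a tree with finite quotient, and with vertex and edge stabilizers of type $F_\infty$, is itself of type $F_\infty$ (see~\cite{Brown87}).

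We also need the theorem of M.~Palmer and X.~Wu that every group of type $F_\infty$ embeds into an acyclic group of type $F_\infty$. Namely, the labelled Thompson group $V(L)\supseteq L$ is acyclic by~\cite[Theorem A]{PW}, and it has the same finiteness properties as $L$ by~\cite{WWZZ}. The arguments below remain valid with ``finitely presented'' in place of ``of type $F_\infty$'', and then the older embedding theorem of~\cite{BDM} suffices.

Let $S$ be finite. Call a partial homomorphism $\G:G\to S$ \emph{finitary} if it is surjective and the groups $G$ and $N_f$, $f\in E$, are of type $F_\infty$.

For any $\G:G\to S$ and $f\in E$, put $Y_f=\{x\in G\mid f\G(x)\in X_f\}$. For $x\in Y_f$, put $h_x=(f\G(x))\m f\G(x)$. By Lemma~\ref{lem-groupoid}, the fibres of the map $x\mapsto f\G(x)$ on $Y_f$ are cosets $N_fx$. Therefore
\begin{equation}\label{eq-cosets}
Y_f\text{ is a finite union of cosets }N_fx,\qquad x\m N_fx=N_{h_x}\text{ for }x\in Y_f.
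\end{equation}

\begin{lem}\label{lem-step}
Let $S$ be finite, $\G:G\to S$ finitary and $e\in E$. Then $\G$ extends to a finitary partial homomorphism $\G':G'\to S$ such that $N_e(\G')$ is acyclic and $N_f(\G')=N_f(\G)$ for all idempotents $f\notin SeS$.
\end{lem}
\begin{proof}
Put $L=\{x\in G\mid e\G(x)\in H_e\}$. By Lemma~\ref{lem-groupoid}, $L$ is a subgroup and $x\mapsto e\G(x)$ is a homomorphism $L\to H_e$ with kernel $N_e$. So $L$ is of type $F_\infty$. Choose an embedding $\iota$ of $L$ into an acyclic group $B$ of type $F_\infty$. Embed $L$ into $C=B\times H_e$ by $l\mapsto(\iota(l),e\G(l))$, and let $\rho:C\to H_e$ be the projection. Lemma~\ref{lem-amalgam} gives $\G'$ on the group $G'=G*_LC$, which is of type $F_\infty$. We write $N'_f=N_f(\G')$, and from now on $Y_f$ and $h_x$ refer to $\G'$.

Let $x\in Y_f$ have the reduced word $(g_0,c_1,\dots,c_k,g_k)$, and put $p_i=g_0c_1\cdots c_{i-1}g_{i-1}$ for $1\le i\le k$. By~\eqref{eq-value} and~\eqref{eq-prefix},
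\begin{equation}\label{eq-path}
p_i,\ p_ic_i\in Y_f,\qquad h_{p_i}\le e,\qquad h_{p_ic_i}\le e.
\end{equation}
In particular, if $k\ge1$, then $t=f\G(g_0)$ satisfies $f=tt\m=tet\m\in SeS$. Thus $N'_f=N_f$ for $f\notin SeS$.

Next let $f=e$ and $x\in N'_e$. If $t\in X_e$ and $t\m t\le e$, then $t\in H_e$, because conjugation by $t$ is a bijection between the finite sets of idempotents below $t\m t$ and below $e$. If $k=0$, then $x\in N_e\subseteq C$. If $k\ge1$, then~\eqref{eq-path} gives $e\G(g_0)\in H_e$, so $g_0\in L$ and $t=e\G(g_0)\rho(c_1)\in H_e$. Moreover, $t\G(g_1)\in H_e$: this follows from~\eqref{eq-path} if $k\ge2$, and from $t\G(g_1)=e$ if $k=1$. Hence $e\G(g_1)=t\m t\G(g_1)\in H_e$, that is, $g_1\in L$. As the word is reduced, $k=1$ and $x\in C$. So $N'_e\subseteq C$, and therefore $N'_e=\ker\rho=B$ is acyclic.

It remains to prove that every $N'_f$ is of type $F_\infty$. In the Bass--Serre tree of $G'$, consider the subgraph consisting of the vertices $xG$ with $x\in Y_f$, together with the vertices $xC$ and the edges $xL$ with $x\in Y_f$ and $h_x\le e$. By~\eqref{eq-path}, the edges $p_1L,p_1c_1L,\dots,p_kL,p_kc_kL$ belong to it, and they join $G$ to $xG$. So this subgraph is a tree. By~\eqref{eq-cosets}, the group $N'_f$ acts on it with finite quotient, and the stabilizers of $xG$, $xC$ and $xL$ are conjugate in $G'$ to
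\[
N'_h\cap G=N_h,\qquad N'_h\cap C,\qquad N'_h\cap L,\qquad\text{where }h=h_x.
\]
In the last two cases $h\le e$, so $N'_h\supseteq B$, and these groups have finite index in $C$ and $L$, respectively. Thus all the stabilizers are of type $F_\infty$, and so is $N'_f$.
\end{proof}

\begin{thrm}\label{thrm-finite}
If $S$ is finite, then the group $G$ in Theorem~\ref{thrm-main} can be chosen of type $F_\infty$.
\end{thrm}
\begin{proof}
We first check that $\G_0:G_0\to S$ is finitary. By~\eqref{eq-prefix}, $Y_f$ is closed under taking prefixes of reduced words, so it spans a subtree of the locally finite Cayley tree of $G_0$. By~\eqref{eq-cosets}, $N_f$ acts freely on this subtree with finite quotient. Hence $N_f$ is free of finite rank.

Choose one idempotent generator for each principal ideal of $S$. List these as $e_1,\dots,e_r$ in non-increasing order of $|Se_iS|$, so that $e_i\notin Se_jS$ for $i<j$. Apply Lemma~\ref{lem-step} successively to $e_1,\dots,e_r$. We obtain a finitary $\G$ for which all the $N_{e_i}$ are acyclic. Since $S$ is finite, each $f\in E$ has the form $t\m t$ with $t\in X_{e_i}$ for some $i$. The groupoid $\cG_{e_i}$ is connected, so $N_f\cong N_{e_i}$. Thus $\G$ is acyclic.
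\end{proof}

In the presence of a zero, the group can even be chosen independently of $S$.

\begin{lem}\label{lem-Higman}
There is a finitely presented group that contains, for every countable inverse monoid $S$, a copy of the group $G$ constructed in the proof of Theorem~\ref{thrm-main}.
\end{lem}
\begin{proof}
Let $W_0$ be free of countably infinite rank. Given a presentation of $W_k$, form $W_{k+1}$ as follows. For each $j\in\bbN$ and each finite tuple $w$ of words in the generators of $W_k$, add two generators $u_{k,j,w}$ and $v_{k,j,w}$, with the relations~\eqref{eq-mitosis} for all entries $x,y$ of $w$. Adding one such pair amounts to amalgamating with $m(L)$ over the subgroup $L\le W_k$ generated by $w$, and the pairs may be added in any order. So $W_k\le W_{k+1}$. The union $W$ of these groups has a recursive presentation on countably many generators. By Higman's theorem~\cite{Higman} it embeds into a finitely presented group.

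Clearly $G_0$ embeds into $W_0$. Suppose that $G_k\le W_k$. Assign to the countably many pairs $(e,L)$ used in the construction of $G_{k+1}$ distinct indices $(j,w)$ with $w$ generating $L$. Add the corresponding generators to $W_k$ first, in the order used for $G_{k+1}$. If $L\le B\le B'$, then $B*_Lm(L)\to B'*_Lm(L)$ is injective by the normal form theorem. Hence the embedding of $G_k$ extends to an embedding of $G_{k+1}$ into $W_{k+1}$. It follows that $G$ embeds into $W$.
\end{proof}

\begin{thrm}\label{thrm-universal}
Let $U$ be a group containing a copy of every finitely presented group, and let $S$ be a countable inverse monoid.
\begin{enumerate}[(i)]
\item For every $S$-module $A$, the monoid $A^0$ obtained by adjoining a zero is a partial $U$-module, and $H^n_S(A)\cong H^n(U,A^0)$ for all $n\ge0$, naturally in $A$.
\item If $U$ is acyclic and $S$ has a zero, then one can take $G=U$ in the isomorphisms of Theorem~\ref{thrm-main}. More precisely, there is a surjective acyclic partial homomorphism $U\to S$.
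\end{enumerate}
\end{thrm}
\begin{proof}
Take $\G:G\to S$ from Theorem~\ref{thrm-main}. By Lemma~\ref{lem-Higman} we may assume that $G\le U$. Set $\G(x)=0$ for $x\in U\setminus G$, where $0$ is a newly adjoined zero in (i) and the zero of $S$ in (ii). The result is a partial homomorphism, since $\G(x)\G(y)=0$ unless $x,y\in G$. In (i), every cochain takes the value $0$ outside $G^n$, so $C^\bullet(U,A^0)=C^\bullet(G,A)$. In (ii), the groups $N_e$ with $e\ne0$ are unchanged, while $N_0=U$.
\end{proof}

\begin{rem}
There is a finitely presented acyclic group $U$ as in Theorem~\ref{thrm-universal}, by~\cite{Higman} and~\cite[Theorem E]{BDM}. The recent preprint~\cite{OAI} gives a group of type $F_\infty$ containing all finitely presented groups. Combined with~\cite{PW}, it allows one to take $U$ acyclic and of type $F_\infty$.
\end{rem}

\section{Inverse semigroups without identity}\label{sec-semigroups}

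Let now $S$ be an inverse semigroup without identity, and put $S^1=S\sqcup\{1\}$. An $S$-module $A$ is not a monoid, so it has to be completed before it can be a partial $G$-module. As in~\cite{DK3}, we use for this purpose the group of invertible multipliers of $A$, which is
\[
\hat A_1=\Big\{(a_e)\in\prod_{e\in E}A_e\ \Big|\ \alpha(f)a_e=a_{ef}\text{ for all }e,f\in E\Big\}.
\]
For $a=(a_e)\in\hat A_1$, $b\in A_f$ and $s\in S$, put $ab=ba=a_fb$ and $\lambda_s(a)=\lambda_s(a_{s\m s})$. This makes $\hat A=A\sqcup\hat A_1$ an $S^1$-module. For an $S^1$-module $M$, denote by $M|_S$ the $S$-module obtained by deleting the component $M_1$. Restriction gives an isomorphism
\begin{equation}\label{eq-adjunction}
\Hom_{S^1}(M,\hat A)\cong\Hom_S(M|_S,A),
\end{equation}
because a morphism $\varphi:M|_S\to A$ extends in a unique way, namely by $\varphi(z)=(\varphi(\lambda_e(z)))_{e\in E}$ for $z\in M_1$.

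Applying Theorem~\ref{thrm-main} to $S^1$ would only give $H^n_{S^1}(\hat A)$, which may differ from $H^n_S(A)$. We shall apply it instead to an extension of $S^1$ by free groups.

Let $P$ be the free $S$-module on the set $E$, with each $f\in E$ in degree $f$. Let $\pi:P\to\bbZ_S$ be the epimorphism sending every basis element to $1$. For $e\in E$, define a graph $\Theta_e$ with vertex set $X_e\sqcup\{*\}$ and with one edge from $*$ to $s$ for each basis element $(s,f)$ of $P_e$. It is connected, and $P_e$ is its group of $1$-chains.

Each $t\in S$ defines a morphism of graphs $\Theta_e\to\Theta_{tet\m}$ by $*\mapsto*$, $s\mapsto ts$ and $(s,f)\mapsto(ts,f)$. These morphisms compose according to the multiplication of $S$, and $e$ acts identically on $\Theta_e$. We write $tp$ for the image of a homotopy class of paths $p$, and $p\cdot q$ for concatenation.

Let $T$ be the set of pairs $(s,p)$, where $s\in S$ and $p$ is a homotopy class of paths from $ss\m$ to $s$ in $\Theta_{ss\m}$. Define
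\begin{equation}\label{eq-T}
(s,p)(t,q)=(st,\,hp\cdot sq),\qquad\text{where }h=st(st)\m.
\end{equation}
This makes sense, since $hp$ and $sq$ are paths in $\Theta_h$ from $h$ to $stt\m$ and from $stt\m$ to $st$, respectively.

\begin{lem}
$T$ is an inverse semigroup, and $(s,p)\mapsto s$ is an idempotent-separating epimorphism $T\to S$.
\end{lem}
\begin{proof}
Both bracketings of $(s,p)(t,q)(u,r)$ give $(stu,\,kp\cdot ksq\cdot str)$, where $k=stu(stu)\m$. The idempotents are the pairs $(e,1)$, where $1$ denotes the trivial path, and they commute. We have $(s,p)(s\m,s\m p\m)=(ss\m,1)$ and $(ss\m,1)(s,p)=(s,p)$, so $T$ is regular, and hence inverse. The projection is surjective because the graphs $\Theta_e$ are connected.
\end{proof}

Apply Theorem~\ref{thrm-main} and Remark~\ref{rem-identity} to $T^1=T\sqcup\{1\}$. We obtain a surjective acyclic partial homomorphism $\G':G\to T^1$, with $\G'(x)=(\G(x),p_x)\in T$ for $x\ne1$. Putting $\G(1)=1$, we get a surjective partial homomorphism $\G:G\to S^1$. Below, $N_e$, $\cG_e$ and $R_\bullet$ refer to $\G$.

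For $e\in E$ and an arrow $(s,x)$ of $\cG_e$, let $\Phi_e(s,x)=sp_x$ if $x\ne1$, and let $\Phi_e(s,1)$ be the trivial path at $s$. This is a class of paths from $s$ to $s\G(x)$ in $\Theta_e$.

\begin{lem}\label{lem-Phi}
The map $\Phi_e$ is a functor from $\cG_e$ to the fundamental groupoid of $\Theta_e$. It induces an isomorphism $H_1(N_e,\bbZ)\cong H_1(\Theta_e,\bbZ)$, and $H_n(N_e,\bbZ)=0$ for $n\ge2$.
\end{lem}
\begin{proof}
Let $(s,x)$ be an arrow of $\cG_e$ and choose $(s,p)\in T$. By~\eqref{eq-T},
\begin{equation}\label{eq-Phi}
(s,p)\G'(x)=(s\G(x),\,p\cdot\Phi_e(s,x)).
\end{equation}
If $(s\G(x),y)$ is also an arrow, then $(s,p)\G'(x)\G'(y)=(s,p)\G'(xy)$ by Lemma~\ref{lem-groupoid} applied to $\G'$. Cancelling $p$, we see that $\Phi_e$ is a functor.

Consider the homomorphism $N_e\to\pi_1(\Theta_e,e)$ given by $x\mapsto\Phi_e(e,x)$. It is surjective, because every $(e,p)\in T$ is a value of $\G'$. By~\eqref{eq-Phi} its kernel is $N_{(e,1)}(\G')$, which is acyclic. By the Lyndon--Hochschild--Serre spectral sequence it induces an isomorphism in integral homology. It remains to recall that $\pi_1(\Theta_e,e)$ is free.
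\end{proof}

\begin{thrm}\label{thrm-semigroup}
For every inverse semigroup $S$ without identity there are a group $G$ and a surjective partial homomorphism $G\to S^1$ such that, naturally in the $S$-module $A$,
\[
H^n_S(A)\cong H^n(G,\hat A)\quad\text{for all }n\ne1,
\]
and $H^1_S(A)$ is a quotient of $H^1(G,\hat A)$.
\end{thrm}
\begin{proof}
Take $\G$ as above. Let $\bar R_\bullet$ be the quotient of the simplicial $S$-module $R_\bullet|_S$ by the degenerate simplices. By~\eqref{eq-cochains}, \eqref{eq-adjunction} and the normalization theorem,
\[
H^n(G,\hat A)\cong H^n(\Hom_S(\bar R_\bullet,A)).
\]
For $n\ge1$ the module $\bar R_n$ is a free $S$-module on the tuples $(x_1,\dots,x_n)$ with all $x_i\ne1$, since their degrees lie in $E$. The groupoids $\cG_e$ are connected, so $H_0(\bar R_\bullet)=\bbZ_S$. This settles the case $n=0$. By Lemma~\ref{lem-Phi}, $H_n(\bar R_\bullet)=0$ for $n\ge2$.

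Define $d:\bar R_1\to P$ by sending $(s;x)\in(\bar R_1)_e$ to the $1$-chain of $\Phi_e(s,x)$. It is a morphism of $S$-modules, because $(ts)p_x=t(sp_x)$. Since $\Phi_e$ is a functor, $d\partial_2=0$. So $d$ induces a morphism $\bar d$ on $Q=\bar R_1/\partial_2\bar R_2$.

Let $\mu:P\to\bar R_0$ be given by $(s,f)\mapsto s$. The boundary in $\Theta_e$ of a chain $c\in P_e$ is $\mu(c)-\pi(c)\,{*}$. It follows that $\pi d=0$ and $\mu d=\partial_1$, and that the cycles of $\Theta_e$ form the kernel of $\mu$ on $(\ker\pi)_e$. For every $e\in E$ we thus have a commutative diagram with exact rows
\[
\begin{array}{ccccccccc}
0&\to&H_1(N_e,\bbZ)&\to&Q_e&\xrightarrow{\partial_1}&(\ker\partial_0)_e&\to&0\\
&&\downarrow&&\downarrow\bar d&&\|&&\\
0&\to&H_1(\Theta_e,\bbZ)&\to&(\ker\pi)_e&\xrightarrow{\mu}&(\ker\partial_0)_e&\to&0.
\end{array}
\]
The left vertical arrow is an isomorphism by Lemma~\ref{lem-Phi}. Hence $\bar d$ is an isomorphism of $Q$ onto $\ker\pi$, and
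\[
\dots\to\bar R_3\xrightarrow{\partial_3}\bar R_2\xrightarrow{\partial_2}\bar R_1\xrightarrow{d}P\xrightarrow{\pi}\bbZ_S\to0
\]
is a free resolution. It agrees with $\bar R_\bullet$ in positive degrees, which gives the isomorphisms for $n\ge2$.

Finally, $H^1_S(A)$ is the quotient of $\Hom_S(Q,A)$ by the morphisms that factor through $\bar d$. The group $H^1(G,\hat A)$ is its quotient by the smaller subgroup of those that factor through $\partial_1=\mu\bar d$.
\end{proof}

We close by showing that no choice of a group and a partial action can repair degree $1$.

\begin{exm}\label{exm-degree-one}
Let $S=\{0,1,2,\dots\}$ with the operation $\min$. Let $A$ be the $S$-module with all components $A_n=\bbZ$, in which $\lambda_n:A_{n+1}\to A_n$ is multiplication by $2$. Then there is no group $G$ and no partial $G$-module structure on the monoid $\hat A$ for which $H^1(G,\hat A)\cong H^1_S(A)$.
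\end{exm}
\noindent Indeed, $\hat A_1$ is trivial, since no non-zero integer is divisible by all powers of $2$. So for any partial $G$-module structure $C^0(G,\hat A)$ is trivial, and $H^1(G,\hat A)$ is a subgroup of $C^1(G,\hat A)$. The latter is a product of group components of $\hat A$. Hence $H^1(G,\hat A)$ is torsion-free.

On the other hand, the map $(m,n)\mapsto(m,n)-(m,n+1)$ gives a free resolution $0\to P\to P\to\bbZ_S\to0$. Thus $H^1_S(A)$ is the cokernel of the injective endomorphism $\beta:(a_n)\mapsto(a_n-2a_{n+1})$ of $\prod_n\bbZ$. For $b=(1,0,1,0,\dots)$ we have $3b=\beta(-1,-2,-1,-2,\dots)$, and the latter sequence is not divisible by $3$. So $b$ represents an element of order $3$ in $H^1_S(A)$.

\end{document}
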